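\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Error control for the primal variable\\ in degenerate convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the energy density of a convex minimization problem is not strictly convex, the available error estimates bound the energy and the stress, but not the minimizer. We show that a constant load suffices to control the minimizer as well. On convex domains, the energy grows quadratically in $L^2$ around its minimizer for every convex density that lies above a paraboloid touching it at the origin, with an explicit constant. For the relaxed two-phase optimal design problem, we prove that the primal-dual gap bounds the errors of both the state and the material distribution. The exponent is optimal on all polygons and, in every dimension, on convex and $C^{1,1}$ domains. A H\"older estimate holds on all Lipschitz domains. Finite element convergence rates follow without regularity assumptions on the solution.
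\end{abstract}

\noindent{\small\textit{AMS MSC (2020):} 49J45, 49K40, 49M29, 65N15, 74P05}

\section{Introduction}

\subsection{Available estimates}

The relaxation of non-convex variational problems leads to functionals
\begin{equation}\label{eq:I}
I(v):=\int_\Omega\phi(\nabla v)\dx-\int_\Omega f\,v\dx
\end{equation}
whose density $\phi$ is convex but has affine pieces. The standard example is the distribution of two materials in the cross-section of a bar so as to maximize its torsional rigidity, cf.\ \cite{MT85,GKR86,KSW91}. There, the load $f$ is constant.

The numerical analysis of this problem provides estimates for the minimal energy and for the stress $z=D\phi(\nabla u)$, cf.\ \cite{BC08,CGR12,CL15,BK23,CT26}. Known estimates for the minimizer $u$ need either a strongly convex lower-order term, cf.\ \cite{CP97}, or a stabilization together with smoothness assumptions on $u$, cf.\ \cite{BCPP04,BoC10}. In \cite{CGR12}, the primal variable of the optimal design problem is described as uncontrollable. This affects the quantity that one wants to compute: where the materials mix, $|z|$ is constant, and their proportion has to be read off from $|\nabla u|$.

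Uniqueness of minimizers has been proved under various hypotheses, cf.\ \cite{KSW91,BB19,Lle24,Lle26}. These results are qualitative. To our knowledge, no bound for $v-u$ in terms of $I(v)-I(u)$ has been available for the optimal design problem.

\subsection{Error bounds via convex duality}

For every $v$ with zero boundary values and every vector field $y$ with $\Div y=-f$, weak duality gives, cf.\ \cite{Rep08},
\begin{equation}\label{eq:gap}
I(v)-I(u)\le\eta^2(v,y):=\int_\Omega\phi(\nabla v)-y\cdot\nabla v+\phi^*(y)\dx .
\end{equation}
A suitable $y$ can be computed explicitly from a Crouzeix--Raviart approximation, cf.\ \cite{Mar85,Bar21,BK23}. The question is what the left-hand side of \eqref{eq:gap} controls. A pointwise argument cannot give a bound for $v-u$, since the integrand does not see variations of $\nabla v$ within an affine piece of $\phi$.

\subsection{Comparison with dilated minimizers}

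Let $u_m$ be a minimizer for the load $f+m$, and $u=u_0$. Cutting the graph of $v$ along the ordered family $(u_m)$ shows that
\[
I(v)-I(u)\ge\int_0^\infty\!\!\int_\Omega(v-u_m)_++(u_{-m}-v)_+\dx\,\mathrm{d}m .
\]
Hence, Lipschitz dependence of $u_m$ on $m$ implies quadratic growth of $I$. This dependence can be obtained without ellipticity. For every $\phi$, the function $\kappa^{-1}u(\kappa\,\cdot)$ is a minimizer for the load $\kappa f(\kappa\,\cdot)$. If $f$ is a positive constant, it is therefore a barrier for $u_m$, and it is close to $u$ if $\kappa$ is close to $1$.

\subsection{New contributions}

Let $\Omega$ be convex with diameter $d_\Omega$, let $f$ be constant, and let $\phi$ be convex with $\phi(0)=0$ and $\phi(\xi)\ge\frac\mu2|\xi|^2$. We prove in Theorem~\ref{thm:convex} that
\[
\|v-u\|_{L^2(\Omega)}^2\le\frac{8d_\Omega^2}{\mu}\big(I(v)-I(u)\big)\qquad\text{for all }v\in W^{1,1}_0(\Omega).
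\]
Versions for general convex densities, domains, boundary values, and a class of non-constant loads are given in Theorems~\ref{thm:general} and~\ref{thm:convex}.

For the optimal design problem, let $\theta^*$ be the optimal volume fraction and $\theta_v$ the one computed from $v$. We prove that
\[
\|v-u\|_{L^2(\Omega)}+\|\theta_v-\theta^*\|_{(W^{1,\infty}(\Omega))^*}\le c\,\eta(v,y)
\]
on every polygon and on every Lipschitz domain with a uniform exterior ball condition (cf.\ Theorems~\ref{thm:state} and~\ref{thm:design}). The power of $\eta$ is optimal. On other Lipschitz domains, including non-convex polyhedra, we only obtain some positive power. On convex polytopes, lowest-order finite elements give $\eta=\mathcal{O}(h^{1/2})$; we do not claim that this rate is optimal.

Several tools are known. Comparison principles without strict convexity and the translation argument for Lipschitz bounds can be found in \cite{MT05}. Rescaling a solution to obtain a strict supersolution is a familiar device for viscosity solutions. Stability inequalities were derived from calibrations for area-minimizing cones in \cite{DPM14}. Lemma~\ref{lem:large} follows the linearization at infinity of \cite{CE86}, and the use of resolvents on convex domains in Lemma~\ref{lem:smooth} goes back to \cite{BS68}.

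\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and recalls a comparison principle. Section~\ref{sec:general} contains the general stability estimates, and Section~\ref{sec:convex} makes them explicit on convex domains. The optimal design problem is treated in Section~\ref{sec:design} and its discretization in Section~\ref{sec:fem}. The required regularity results are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex minimization problems}

Throughout, $\Omega\subset\R^d$ is bounded and open, $\phi:\R^d\to\R$ is convex, and $f\in L^\infty(\Omega)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $v\vee w$ and $v\wedge w$ for the pointwise maximum and minimum. The functional \eqref{eq:I} is minimized over $\mathcal{A}:=u_D+W^{1,p}_0(\Omega)$, where $p\in[1,\infty)$ and $u_D\in W^{1,p}(\Omega)$. Minimizers are understood to have finite energy. Functions with zero boundary values are extended by zero.

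Let $O$ be bounded and open. A function $V\in W^{1,p}(O)$ with $\phi(\nabla V)\in L^1(O)$ is a \emph{supersolution} (\emph{subsolution}) for the load $g\in L^\infty(O)$ if
\[
\int_O\phi(\nabla V+\nabla w)-\phi(\nabla V)\dx\ge\int_O g\,w\dx
\]
for all non-negative (non-positive) $w\in W^{1,p}_0(O)$. It is a \emph{solution} if it is both. Minimizers are solutions in every open subset of $\Omega$. If $V$ is a solution in $O$ for the load $g$, a change of variables shows that $\kappa^{-1}V(\kappa\,\cdot)$, $\kappa>0$, is a solution in $\kappa^{-1}O$ for the load $\kappa g(\kappa\,\cdot)$.

\begin{lemma}[Strict comparison]\label{lem:comp}
Let $V$ be a subsolution for $g$ and $U$ a supersolution for $\tilde g$, where $g<\tilde g$ a.e.\ in $O$. If $w:=(V-U)_+\in W^{1,p}_0(O)$, then $w=0$.
\end{lemma}

\begin{proof}
Test with $-w$ for $V$ and with $w$ for $U$, and add. The terms involving $\phi$ cancel, so that $\int_O(\tilde g-g)w\dx\le0$.
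\end{proof}

In particular, if $U,V\in C(\overline O)$, then $V-U\le\max_{\partial O}(V-U)$. Indeed, $(V-U-c)_+$ has compact support for every larger constant $c$.

\subsection{Finite elements and flux reconstruction}

If $\Omega$ is a Lipschitz polytope, $\mathcal{T}_h$ denotes a shape regular simplicial triangulation with maximal mesh-size $h\le1$. The barycenter of $T\in\mathcal{T}_h$ is $x_T$, the element-wise gradient is $\nabla_h$, and $\Pi_h$ is the $L^2$-projection onto element-wise constants. Let $\mathcal{S}^1_0(\mathcal{T}_h)$ and $\mathcal{S}^{1,cr}_0(\mathcal{T}_h)$ be the conforming and the Crouzeix--Raviart spaces of element-wise affine functions with zero boundary conditions. Let $\mathcal{R}T^0(\mathcal{T}_h)$ be the lowest-order Raviart--Thomas space.

We use the generalized Marini formula, cf.\ \cite{Mar85}, \cite[Proposition~3.1]{Bar21}, \cite[Section~5.2]{BK23}. Let $\phi\in C^1(\R^d)$ and $f=\lambda\in\R$, and let $u_h^{cr}$ minimize $\int_\Omega\phi(\nabla_hv_h)-\lambda v_h\dx$ over $\mathcal{S}^{1,cr}_0(\mathcal{T}_h)$. Then
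\begin{equation}\label{eq:marini}
z_h^{rt}|_T:=D\phi(\nabla_hu_h^{cr})-\tfrac{\lambda}{d}(x-x_T),\qquad T\in\mathcal{T}_h,
\end{equation}
belongs to $\mathcal{R}T^0(\mathcal{T}_h)$ and satisfies $\Div z_h^{rt}=-\lambda$. Among all fields $y_h$ with these two properties, it maximizes $D_h(y_h):=-\int_\Omega\phi^*(\Pi_hy_h)\dx$.

\section{General stability estimates}\label{sec:general}

For $m\in\R$, set $I_m(v):=I(v)-m\int_\Omega v\dx$.

\begin{proposition}[Growth of the energy]\label{prop:layer}
Let $m_0\in(0,\infty]$. For $|m|<m_0$, let $u_m$ minimize $I_m$ over $\mathcal{A}$, and set $u:=u_0$. Then, for every $v\in\mathcal{A}$,
\begin{equation}\label{eq:layer}
I(v)-I(u)\ge\int_0^{m_0}\!\!\int_\Omega(v-u_m)_++(u_{-m}-v)_+\dx\,\mathrm{d}m .
\end{equation}
In particular, if $|u_m-u|\le\varrho(|m|)$ a.e.\ in $\Omega$ with $\varrho$ non-decreasing, then
\begin{equation}\label{eq:layer2}
I(v)-I(u)\ge\int_\Omega\int_0^{m_0}\big(|v-u|-\varrho(t)\big)_+\dt\dx .
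\end{equation}
\end{proposition}

\begin{proof}
Assume that $I(v)<\infty$, and set $G_m:=I_m-I_m(u_m)\ge0$. By Lemma~\ref{lem:comp}, $u_m\le u_{m'}$ for $m<m'$. The identity
\begin{equation}\label{eq:lattice}
I_m(v)+I_m(w)=I_m(v\vee w)+I_m(v\wedge w)
\end{equation}
gives $G_0(v)=G_0(v\vee u)+G_0(v\wedge u)$.

Let $v_m:=v\vee u_m$ and $0\le m<m'<m_0$. Since $v_m\vee u_{m'}=v_{m'}$, \eqref{eq:lattice} yields
\begin{align*}
G_m(v_m)&=G_m(v_m\wedge u_{m'})+I_m(v_{m'})-I_m(u_{m'})\\
&\ge G_{m'}(v_{m'})+(m'-m)\int_\Omega(v-u_{m'})_+\dx .
\end{align*}
We sum over a partition of a compact interval $[0,m_1]\subset[0,m_0)$. The resulting sums are Riemann sums of a monotone function. Refining the partition and letting $m_1\uparrow m_0$, we obtain
\[
G_0(v\vee u)\ge\int_0^{m_0}\!\!\int_\Omega(v-u_m)_+\dx\,\mathrm{d}m .
\]
The term $G_0(v\wedge u)$ is treated in the same way, using $v\wedge u_{-m}$.
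\end{proof}

We say that $f$ satisfies the \emph{dilation condition} in $O$ with constant $\gamma>0$ if
\begin{equation}\label{eq:load}
\kappa f(\kappa x)-f(x)\ge\gamma(\kappa-1)\qquad\text{whenever }\kappa>1\text{ and }x,\kappa x\in O .
\end{equation}
The origin may be placed anywhere. A constant load $\lambda>0$ satisfies \eqref{eq:load} with $\gamma=\lambda$. More generally, it suffices that $f$ is $C^1$ with $f+x\cdot\nabla f\ge\gamma$ on the convex hull of $O$.

\begin{proposition}[Dependence on the load]\label{prop:dil}
Let $O\subset B_R(0)$ be open, let $f$ satisfy \eqref{eq:load}, and let $0<|m|<\gamma/2$. Let $u,\tilde u\in C(\overline O)$ be solutions for the loads $f$ and $f+m$. Assume that both admit the continuous, non-decreasing modulus of continuity $\omega$. Then
\[
\|\tilde u-u\|_{C(\overline O)}\le\|\tilde u-u\|_{C(\partial O)}+2\omega\big(R|m|/\gamma\big)+4\|u\|_{C(\overline O)}|m|/\gamma .
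\]
\end{proposition}

\begin{proof}
Set $\delta:=\|\tilde u-u\|_{C(\partial O)}$. For $\kappa\in(\frac12,\frac32)$, define
\begin{gather*}
O_\kappa:=O\cap\kappa^{-1}O,\qquad U:=\kappa^{-1}u(\kappa\,\cdot),\\
\varepsilon:=\omega(R|\kappa-1|)+2|\kappa-1|\,\|u\|_{C(\overline O)} .
\end{gather*}
Then $|U-u|\le\varepsilon$ on $\overline{O_\kappa}$. If $x\in\partial O_\kappa$, then $x\in\partial O$ or $\kappa x\in\partial O$. In the first case, we compare $\tilde u$ and $u$ at $x$, and in the second case at $\kappa x$. Both give
\begin{equation}\label{eq:bdry}
|\tilde u-U|\le\delta+\varepsilon\qquad\text{on }\partial O_\kappa .
\end{equation}
If $x\in O\setminus O_\kappa$, the segment from $x$ to $\kappa x$ meets $\partial O$. Hence, $|\tilde u-u|(x)\le\delta+2\varepsilon$.

Let $m>0$. Lemma~\ref{lem:comp} gives $u\le\tilde u+\delta$. For $\kappa>1+m/\gamma$, the load of $U$ is strictly larger than $f+m$. By Lemma~\ref{lem:comp} and \eqref{eq:bdry},
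\[
\tilde u\le U+\delta+\varepsilon\le u+\delta+2\varepsilon\qquad\text{in }O_\kappa .
\]

Let $m<0$, and take $\kappa<1+m/\gamma$. Applying \eqref{eq:load} at $\kappa x$ with the factor $1/\kappa$ gives $\kappa f(\kappa x)\le f(x)-\gamma(1-\kappa)<f(x)+m$. Thus, the same argument applies with the roles of sub- and supersolution exchanged. In both cases, we let $\kappa\to1+m/\gamma$.
\end{proof}

\begin{theorem}[Stability for arbitrary convex densities]\label{thm:general}
Let $f$ satisfy \eqref{eq:load} in $\Omega\subset B_R(0)$, and let $0<m_0\le\gamma/2$. Assume that, for $|m|<m_0$, there are minimizers $u_m\in C(\overline\Omega)$ that agree on $\partial\Omega$ and have a common modulus of continuity $\omega$. Then \eqref{eq:layer2} holds with
\[
\varrho(t)=2\omega(Rt/\gamma)+4\|u\|_{C(\overline\Omega)}t/\gamma .
\]
In particular, $u$ is the only minimizer. If $\omega(t)=Ht^\alpha$ with $\alpha\in(0,1]$, then there is $c>0$ such that
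\[
I(v)-I(u)\ge c\int_\Omega\min\big\{|v-u|^{1+1/\alpha},|v-u|\big\}\dx\qquad\text{for all }v\in\mathcal{A}.
\]
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:layer} and~\ref{prop:dil}. For the last assertion, restrict the inner integral in \eqref{eq:layer2} to those $t$ with $\varrho(t)\le\frac12|v-u|$.
\end{proof}

\section{Explicit estimates on convex domains}\label{sec:convex}

In this section, $\Omega$ is convex with diameter $d_\Omega$, $\mathcal{A}=W^{1,1}_0(\Omega)$, and $\phi$ is superlinear, so that minimizers exist. Subtracting an affine function from $\phi$ changes $I$ by a constant. Thus, we may assume that $\phi\ge\phi(0)=0$. We write $u^\nu$ for a minimizer with constant load $\nu$, and set
\[
L(\nu):=\sup\{|\xi|\;:\;\phi(\xi)\le\nu d_\Omega|\xi|\}<\infty,\qquad\nu>0 .
\]

\begin{theorem}[Quadratic growth]\label{thm:convex}
Let $f=\lambda\in\R$ and $v\in W^{1,1}_0(\Omega)$.
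\begin{itemize}
\item[(i)] If $\lambda>0$, then the minimizer $u$ is unique and $L(\lambda)$-Lipschitz. For every positive $L\ge L(2\lambda)$,
\[
I(v)-I(u)\ge\frac\lambda2\int_\Omega\min\Big\{\frac{|v-u|^2}{2d_\Omega L},\,|v-u|\Big\}\dx .
\]
\item[(ii)] If $\phi(\xi)\ge\frac\mu2|\xi|^2$ for some $\mu>0$ and all $\xi\in\R^d$, then, for every $\lambda\in\R$,
\[
I(v)-I(u)\ge\frac{\mu}{8d_\Omega^2}\|v-u\|^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: Barriers.} We claim that
\begin{equation}\label{eq:barrier}
0\le u^\lambda\le L(\nu)\dist(\cdot,\partial\Omega)\qquad\text{for }0<\lambda<\nu .
\end{equation}
The lower bound follows by comparison with zero.

For the upper bound, let $t(x)=(x-x_0)\cdot e$, $|e|=1$, be the distance to a supporting hyperplane, so that $0<t<d_\Omega$ in $\Omega$. Let $P(t)$ maximize $P\mapsto\nu(d_\Omega-t)P-\phi(Pe)$. Then $P$ is non-increasing and $0\le P\le L(\nu)$. By the chain rule for subdifferentials, there is $\zeta(t)\in\partial\phi(P(t)e)$ with $\zeta(t)\cdot e=\nu(d_\Omega-t)$.

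Set $U(x):=\int_0^{t(x)}P(t')\,\mathrm{d}t'$, and let $w\in W^{1,1}_0(\Omega)$. We use the subgradient inequality on the slices $\{t=\mathrm{const}\}$. On almost every slice, the tangential derivatives of $w$ integrate to zero. Hence,
\[
\int_\Omega\phi(\nabla U+\nabla w)-\phi(\nabla U)\dx\ge\int_\Omega\nu(d_\Omega-t)\,\partial_ew\dx=\nu\int_\Omega w\dx .
\]
Lemma~\ref{lem:comp} gives $u^\lambda\le U\le L(\nu)t$, which proves \eqref{eq:barrier}.

\textit{Step 2: Lipschitz minimizers.} Let $0<\lambda<\lambda'<\nu$, $a\in\R^d$, and $O:=\Omega\cap(\Omega-a)$. By \eqref{eq:barrier}, the function $(u^\lambda(\cdot+a)-u^{\lambda'}-c)_+$ has compact support in $O$ whenever $c>L(\nu)|a|$. Lemma~\ref{lem:comp} yields
\[
u^\lambda(\cdot+a)\le u^{\lambda'}+L(\nu)|a|\qquad\text{a.e.\ in }\R^d .
\]
Therefore, the monotone limit of $u^\lambda$ as $\lambda\uparrow\nu$ is $L(\nu)$-Lipschitz. By lower semi-continuity, it is a minimizer for the load $\nu$. From now on, $u^\nu$ denotes this minimizer.

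\textit{Step 3: Dilation.} Assume that $0\in\Omega$. Let $0<\lambda<\nu$ and $\kappa>\nu/\lambda$, and set $\varepsilon:=L(\nu)d_\Omega(1-1/\kappa)$. In $\Omega\setminus\kappa^{-1}\Omega$, the distance to $\partial\Omega$ is at most $d_\Omega(1-1/\kappa)$, so that $u^\nu\le\varepsilon$ there. In $\kappa^{-1}\Omega$, Lemma~\ref{lem:comp} gives
\[
u^\nu\le\kappa^{-1}u^\lambda(\kappa\,\cdot)+\varepsilon\le u^\lambda(\kappa\,\cdot)+\varepsilon\le u^\lambda+2\varepsilon .
\]
Letting $\kappa\downarrow\nu/\lambda$, we obtain
\begin{equation}\label{eq:lip}
0\le u^\nu-u^\lambda\le2d_\Omega\frac{L(\nu)}{\nu}(\nu-\lambda)\qquad\text{in }\Omega .
\end{equation}

\textit{ad (i).} By \eqref{eq:lip}, we may use \eqref{eq:layer2} with $m_0=\lambda$ and $\varrho(t)=2d_\Omega Lt/\lambda$. This gives the estimate, which implies uniqueness.

\textit{ad (ii).} Here, $L(\nu)\le2\nu d_\Omega/\mu$. With $K:=4d_\Omega^2/\mu$, \eqref{eq:lip} gives $|u^\nu-u^\lambda|\le K|\nu-\lambda|$ for positive loads. Negative loads are treated by passing to $\phi(-\,\cdot)$. Since $u^0=0$ is a minimizer and $|u^\nu|\le K|\nu|$, the bound holds for all real $\nu$ and $\lambda$. Now \eqref{eq:layer2} with $m_0=\infty$ and $\varrho(t)=Kt$ yields $I(v)-I(u)\ge\|v-u\|^2/(2K)$.
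\end{proof}

\section{Application: The optimal design problem}\label{sec:design}

\subsection{Continuous problem}

Let $\Omega$ be a Lipschitz domain, $\mathcal{A}=W^{1,2}_0(\Omega)$, and $f=\lambda>0$. Given $0<\mu_1<\mu_2$ and $s>0$, set
\[
t_1:=\frac s{\mu_2},\qquad t_2:=\frac s{\mu_1},\qquad\beta:=\frac1{\mu_1}-\frac1{\mu_2},\qquad\ell:=\frac{\beta s^2}2 .
\]
The density is $\phi:=\psi(|\cdot|)$, where $\psi(0)=0$ and
\[
\psi'(t)=\begin{cases}\mu_2t&\text{for }t\le t_1,\\ s&\text{for }t_1\le t\le t_2,\\ \mu_1t&\text{for }t\ge t_2.\end{cases}
\]
A \emph{design} is a function $\theta\in L^\infty(\Omega;[0,1])$, the local proportion of the material with coefficient $\mu_1$. With the harmonic mean $\mu(\theta):=(\mu_2^{-1}+\beta\theta)^{-1}$, its energy is
\[
J(v,\theta):=\int_\Omega\tfrac12\mu(\theta)|\nabla v|^2+\ell\theta-\lambda v\dx .
\]
The number $\ell$ is the Lagrange multiplier for the amount of this material. Pointwise minimization in $\theta$ gives $I(v)=\min_\theta J(v,\theta)=J(v,\theta_v)$, where
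\begin{equation}\label{eq:theta}
\theta_v:=0\vee\frac{|\nabla v|-t_1}{t_2-t_1}\wedge1 .
\end{equation}
Moreover, $\phi^*(y)=\frac1{2\mu_2}|y|^2+\frac\beta2(|y|^2-s^2)_+$.

For a minimizer $u$, we set $\theta^*:=\theta_u$ and $z:=D\phi(\nabla u)=\mu(\theta^*)\nabla u$. Then $\Div z=-\lambda$ and $I(u)=D(z)$, where $D(y):=-\int_\Omega\phi^*(y)\dx$. Since $D\phi$ is $\mu_2$-Lipschitz, we have the known stress estimate, cf.\ \cite{BC08},
\begin{equation}\label{eq:stress}
\|D\phi(\nabla v)-z\|^2\le2\mu_2\big(I(v)-I(u)\big).
\end{equation}
From now on, $c$ denotes positive constants that may depend on $\Omega,\mu_1,\mu_2,s,\lambda$ and, in Section~\ref{sec:fem}, on the shape regularity of $\mathcal{T}_h$.

\subsection{Error of the state}

\begin{theorem}[Stability of the state]\label{thm:state}
For $v\in W^{1,2}_0(\Omega)$, set $G(v):=I(v)-I(u)$.
\begin{itemize}
\item[(i)] There is $\alpha\in(0,1]$, depending only on $\Omega$ and $\mu_2/\mu_1$, such that
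\[
\|v-u\|\le c\big(G(v)^{\alpha/(1+\alpha)}+G(v)^{1/2}\big).
\]
\item[(ii)] If $\Omega$ satisfies a uniform exterior ball condition, or if $d=2$ and $\Omega$ is a polygon, then $\|v-u\|^2\le c\,G(v)$.
\item[(iii)] If $\Omega$ is convex, then $\|v-u\|^2\le8d_\Omega^2\mu_1^{-1}G(v)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{ad (i).} Every minimizer $u^\nu$ with constant load $\nu$ solves a linear equation $-\Div(A\nabla u^\nu)=\nu$ with a scalar coefficient $\mu_1\le A\le\mu_2$. The global De Giorgi--Nash estimate \cite[Theorems~8.16, 8.29]{GT} gives
\begin{equation}\label{eq:dg}
\|u^\nu\|_{C^{0,\alpha}(\overline\Omega)}\le c|\nu| .
\end{equation}
We use Proposition~\ref{prop:dil} if $|m|<\lambda/2$, and \eqref{eq:dg} otherwise. This gives
\[
|u^{\lambda+m}-u|\le c(|m|^\alpha+|m|)\qquad\text{for all }m\in\R .
\]
By \eqref{eq:layer2}, $G(v)\ge c\int_\Omega\min\{|v-u|^{1+1/\alpha},|v-u|^2\}\dx$. H\"older's inequality on the set $\{|v-u|\le1\}$ proves (i).

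\textit{ad (ii).} By the proof of (i), it suffices to show that
\begin{equation}\label{eq:M}
M:=\|u^{\lambda+m}-u\|_{C(\overline\Omega)}\le c|m|\qquad\text{for }|m|<\lambda/2 .
\end{equation}
Under a uniform exterior ball condition, the minimizers are uniformly Lipschitz by Lemma~\ref{lem:ext}, and \eqref{eq:M} follows from Proposition~\ref{prop:dil}.

Let $\Omega$ be a polygon with re-entrant corners $x_1,\dots,x_n$. By Lemma~\ref{lem:corner}, there is $r_1>0$, independent of $m$, such that $|\nabla u^{\lambda+m}|\ge t_2$ and $|\nabla u|\ge t_2$ in each of the sectors $\Omega\cap B_{r_1}(x_j)$. There, $w:=u^{\lambda+m}-u$ solves $-\mu_1\Delta w=m$ and vanishes on the straight sides.

In each sector, we split $w$ into its harmonic replacement and a remainder, which is bounded by $c|m|$. Since the opening angle is less than $2\pi$, a Fourier expansion of the harmonic part gives
\[
|w(x)|\le cM\big(|x-x_j|/r_1\big)^{1/2}+c|m|\qquad\text{for }|x-x_j|\le r_1/2 .
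\]
Fix $r_2>0$ such that $|w|\le M/2+c|m|$ on the closed discs $\overline B_{r_2}(x_j)$, and let $O$ be $\Omega$ with these discs removed.

Consider a point of $\Omega$ at distance at least $r_2/2$ from all $x_j$. Either it has distance at least $r_2/4$ from $\partial\Omega$, or there is an exterior ball of fixed radius at its nearest boundary point. By Lemma~\ref{lem:ext} and \eqref{eq:dg}, the minimizers are therefore uniformly Lipschitz on $\overline O$. Proposition~\ref{prop:dil}, applied in $O$, gives $|w|\le M/2+c|m|$ in $O$ as well. Thus, $M\le M/2+c|m|$, which proves \eqref{eq:M}.

\textit{ad (iii).} This is Theorem~\ref{thm:convex}~(ii) with $\mu=\mu_1$.
\end{proof}

\subsection{Error of the design}

Designs are compared in the bounded Lipschitz norm
\[
\|g\|_*:=\sup\Big\{\int_\Omega g\,\zeta\dx\;:\;\zeta\in W^{1,\infty}(\Omega),\ |\zeta|\le1,\ |\nabla\zeta|\le1\Big\}.
\]

\begin{theorem}[Stability of the design]\label{thm:design}
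Let $v\in W^{1,2}_0(\Omega)$, let $\theta$ be a design, and set $E:=J(v,\theta)-I(u)$. Then
\[
2\ell\,\|\theta-\theta^*\|_*\le\big(\lambda|\Omega|^{1/2}+\|z\|\big)\|v-u\|+\|z\|\,(2E/\mu_1)^{1/2}+2E .
\]
In particular, for the domains in Theorem~\ref{thm:state}~(ii),
\begin{equation}\label{eq:both}
\|v-u\|^2+\|\theta-\theta^*\|_*^2\le c\,E .
\end{equation}
\end{theorem}

\begin{proof}
Set $w:=v-u$ and
\[
e:=\nabla v-z/\mu(\theta)=\nabla w-\beta(\theta-\theta^*)z .
\]
We have $\theta^*=0$ where $|z|<s$, and $\theta^*=1$ where $|z|>s$. Using $I(u)=D(z)$, $\Div z=-\lambda$, and the formula for $\phi^*$, we obtain the identity
\[
E=\frac12\int_\Omega\mu(\theta)|e|^2\dx+\frac\beta2\int_\Omega|\theta-\theta^*|\,\big||z|^2-s^2\big|\dx .
\]
On the other hand, the definition of $e$ gives
\[
2\ell(\theta-\theta^*)=z\cdot\nabla w-z\cdot e-\beta(\theta-\theta^*)(|z|^2-s^2).
\]
We multiply this by $\zeta$ and integrate. Since
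\[
\int_\Omega\zeta\,z\cdot\nabla w\dx=\int_\Omega w\,(\lambda\zeta-z\cdot\nabla\zeta)\dx ,
\]
the first assertion follows. For \eqref{eq:both}, use $G(v)\le E$ and $\|\theta-\theta^*\|_*\le|\Omega|$.
\end{proof}

For a design $\theta$, let $u_\theta\in W^{1,2}_0(\Omega)$ solve $-\Div(\mu(\theta)\nabla u_\theta)=\lambda$, and let $T(\theta):=\lambda\int_\Omega u_\theta\dx$ be its torsional rigidity.

\begin{corollary}[Nearly optimal designs]
Let $\Omega$ be as in Theorem~\ref{thm:state}~(ii). Every design with $\int_\Omega\theta\dx=\int_\Omega\theta^*\dx$ satisfies
\[
\|u_\theta-u\|^2+\|\theta-\theta^*\|_*^2\le c\,\big(T(\theta^*)-T(\theta)\big).
\]
\end{corollary}

\begin{proof}
We have $J(u_\theta,\theta)=-\frac12T(\theta)+\ell\int_\Omega\theta\dx$ and $u_{\theta^*}=u$. Apply \eqref{eq:both}.
\end{proof}

\begin{remark}[Sharpness]
\begin{itemize}
\item[(i)] The exponents in Theorem~\ref{thm:state}~(ii) and in \eqref{eq:both} are optimal. Let $\Omega$ be a ball about the origin of radius larger than $r_0:=ds/\lambda$. Then $z=-\lambda x/d$, and $\theta^*$ is the indicator function of $\{|x|>r_0\}$. Let $\theta$ be that of $\{|x|>r_0+\varepsilon\}$, and $v:=u_\theta$. Then $E$ is of order $\varepsilon^2$, whereas $\|v-u\|$ and $\|\theta-\theta^*\|_*$ are of order $\varepsilon$.
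\item[(ii)] A weak norm for the designs is necessary. The infimum of $J$ is approached by designs with values in $\{0,1\}$, cf.\ \cite{MT85}. Their $L^1$-distance from $\theta^*$ is at least $\int_\Omega\min\{\theta^*,1-\theta^*\}\dx$.
\item[(iii)] Positivity of the load cannot replace \eqref{eq:load}; see also \cite{Lle26}. In the unit ball of $\R^d$, $d\ge2$, let $z=-\rho(|x|)x/|x|$. Here, $\rho$ is smooth and non-decreasing, a positive multiple of $r$ near $0$, and equal to $s$ for $r\ge\frac12$. Then $f:=-\Div z$ is smooth and positive. Every radial $u\in W^{1,2}_0(\Omega)$ with $D\phi(\nabla u)=z$ is a minimizer, and its slope for $|x|>\frac12$ can be chosen freely in $[t_1,t_2]$.
\end{itemize}
\end{remark}

\section{Finite element error estimates}\label{sec:fem}

We consider the optimal design problem on a Lipschitz polytope. For $v_h\in\mathcal{S}^1_0(\mathcal{T}_h)$, the design $\theta_{v_h}$ from \eqref{eq:theta} is element-wise constant. The function $v_h$ need not solve any discrete problem, so the following estimate includes iteration errors.

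\begin{corollary}[A posteriori error estimate]\label{cor:apost}
Let $\Omega$ be a polygon or a convex polytope. For $v_h\in\mathcal{S}^1_0(\mathcal{T}_h)$ and $z_h^{rt}$ from \eqref{eq:marini}, set $\eta_h:=\eta(v_h,z_h^{rt})$. Then
\[
\|u-v_h\|+\|\theta^*-\theta_{v_h}\|_*+\|z-D\phi(\nabla v_h)\|\le c\,\eta_h .
\]
If $\Omega$ is convex, then $\|u-v_h\|^2\le8d_\Omega^2\mu_1^{-1}\eta_h^2$. On a general Lipschitz polytope, the first estimate holds with $c(\eta_h^{2\alpha/(1+\alpha)}+\eta_h)$ on the right-hand side.
\end{corollary}

\begin{proof}
By \eqref{eq:gap}, $J(v_h,\theta_{v_h})-I(u)=G(v_h)\le\eta_h^2$. Apply \eqref{eq:stress} and Theorems~\ref{thm:state} and~\ref{thm:design}.
\end{proof}

\begin{theorem}[A priori error estimate]\label{thm:apriori}
Let $u_h$ be any minimizer of $I$ over $\mathcal{S}^1_0(\mathcal{T}_h)$.
\begin{itemize}
\item[(i)] If $\Omega$ is convex, then $\eta^2(u_h,z_h^{rt})\le ch$. Consequently,
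\[
\|u-u_h\|+\|\theta^*-\theta_{u_h}\|_*\le c\,h^{1/2}.
\]
\item[(ii)] In general, $G(u_h)\le ch^{2\alpha/(2+\alpha)}$ with $\alpha$ from \eqref{eq:dg}. Hence, $u_h$ and $\theta_{u_h}$ converge at an algebraic rate in the same norms.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$, and let $v_h$ be its Scott--Zhang interpolant, so that $\|\nabla(v-v_h)\|\le ch\|D^2v\|$, cf.\ \cite{EG21}. Since $\Div z=-\lambda$ and $D\phi$ is $\mu_2$-Lipschitz,
\[
G(v_h)\le G(v)+\int_\Omega(D\phi(\nabla v)-z)\cdot\nabla(v_h-v)\dx+\frac{\mu_2}2\|\nabla(v_h-v)\|^2 .
\]
By \eqref{eq:stress} and Young's inequality,
\begin{equation}\label{eq:approx}
G(u_h)\le G(v_h)\le2G(v)+ch^2\|D^2v\|^2 .
\end{equation}

\textit{ad (i).} Inserting the function from Lemma~\ref{lem:smooth} with $\delta=h^{1/2}$ into \eqref{eq:approx} gives $G(u_h)\le ch$. The same lemma shows that $z\in W^{1,2}(\Omega;\R^d)$. Its Raviart--Thomas interpolant $y_h$ satisfies $\Div y_h=-\lambda$ and $\|z-\Pi_hy_h\|\le ch$, cf.\ \cite{EG21}. Since
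\[
|\phi^*(y)-\phi^*(y')|\le c(|y|+|y'|)|y-y'|,
\]
we obtain $D_h(z_h^{rt})\ge D_h(y_h)\ge D(z)-ch$. In particular, $\|\Pi_hz_h^{rt}\|\le c$. By \eqref{eq:marini}, $|z_h^{rt}-\Pi_hz_h^{rt}|\le ch$, and therefore $D(z_h^{rt})\ge D(z)-ch$. It follows that $\eta^2(u_h,z_h^{rt})=I(u_h)-D(z_h^{rt})\le ch$.

\textit{ad (ii).} We have $u\ge0$. By \eqref{eq:dg}, the function $(u-c\delta^\alpha)_+$ vanishes within distance $2\delta$ of $\partial\Omega$ for a suitable $c$. Let $v$ be its mollification at scale $\delta$. Jensen's inequality gives $\int_\Omega\phi(\nabla v)\dx\le\int_\Omega\phi(\nabla u)\dx$, so that $G(v)\le c\delta^\alpha$. Moreover, $\|D^2v\|\le c/\delta$. Choose $\delta=h^{2/(2+\alpha)}$ in \eqref{eq:approx}, and apply Theorems~\ref{thm:state} and~\ref{thm:design}.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

The setting is that of Section~\ref{sec:design}. We write $D\phi(\xi)=\mu_1\xi+\mathcal{B}(\xi)$. The field $\mathcal{B}$ is bounded and vanishes for $|\xi|\ge t_2$. All constants below are uniform with respect to the load $\nu\in[\lambda/2,3\lambda/2]$.

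\subsection{Gradient bounds}

\begin{lemma}[Large gradients]\label{lem:large}
There are $\varepsilon_0,\Lambda,c>0$ with the following properties. Let $v\in W^{1,2}(B_r(x))$, $r\le1$, solve $-\Div D\phi(\nabla v)=g$ with $|g|\le2\lambda$, and let $x$ be a Lebesgue point of $\nabla v$.
\begin{itemize}
\item[(i)] If $q\in\R^d$ satisfies $|q|\ge\Lambda$ and $\fint_{B_r(x)}|\nabla v-q|^2\le\varepsilon_0^2|q|^2$, then $|\nabla v(x)-q|\le|q|/2$.
\item[(ii)] We have $|\nabla v(x)|^2\le c\big(1+\fint_{B_r(x)}|\nabla v|^2\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau\in(0,\frac12]$, let $B^k:=B_{\tau^kr}(x)$, and set
\[
q_k:=\fint_{B^k}\nabla v,\qquad E_k^2:=\fint_{B^k}|\nabla v-q_k|^2,\qquad b_k^2:=\fint_{B^k}|\mathcal{B}(\nabla v)|^2 .
\]
We have $-\mu_1\Delta v=g+\Div\mathcal{B}(\nabla v)$. Comparison with the harmonic replacement of $v$ in $B^k$ gives $E_{k+1}\le c\tau E_k+c\tau^{-d/2}(b_k+\tau^k)$. Fixing $\tau$ small, we obtain
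\begin{equation}\label{eq:camp}
E_{k+1}\le\tfrac18E_k+c_1(b_k+2^{-k}),\qquad|q_{k+1}-q_k|\le\tau^{-d/2}E_k .
\end{equation}
Always $b_k\le c$. If $|q_k|\ge2t_2$, then $|\nabla v-q_k|\ge|q_k|/2$ wherever $\mathcal{B}(\nabla v)\ne0$, so that $b_k\le cE_k/|q_k|$.

\textit{ad (i).} Set $\varepsilon_0:=\tau^{d/2}/8$. Choose $\Lambda\ge4t_2$ such that $c_1\le\varepsilon_0\Lambda/4$, and such that $c_1b_k\le E_k/8$ whenever $|q_k|\ge\Lambda/2$. By induction, \eqref{eq:camp} gives $E_k\le2^{-k}\varepsilon_0|q|$ and
\[
|q_k-q|\le\varepsilon_0|q|+2\tau^{-d/2}\varepsilon_0|q|\le|q|/2 .
\]
Let $k\to\infty$.

\textit{ad (ii).} By \eqref{eq:camp}, $E_k\le\bar E:=E_0+c$ for all $k$. Set $Q:=\max\{\Lambda,\bar E/\varepsilon_0\}$. If $|q_k|<Q$ for all $k$, we are done. Otherwise, the first $k$ with $|q_k|\ge Q$ satisfies $|q_k|\le|q_0|+Q+\tau^{-d/2}\bar E$, and we apply (i) in $B^k$ with $q=q_k$.
\end{proof}

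\begin{lemma}[Exterior balls]\label{lem:ext}
Let $r\in(0,1]$. Then $|\nabla u^\nu(x)|\le c(r)$ for almost every $x\in\Omega$ such that either $\dist(x,\partial\Omega)\ge r$, or there is an exterior ball of radius $r$ at a boundary point nearest to $x$.
\end{lemma}

\begin{proof}
Let $B_r(x_0)$ be an exterior ball at $y\in\partial\Omega$, and set
\[
U:=K\big(1-r^d|\cdot-x_0|^{-d}\big).
\]
For large $K$, we have $|\nabla U|\ge t_2$ and $-\mu_1\Delta U>2\lambda$ in $B_{2r}(x_0)\setminus\overline B_r(x_0)$. By \eqref{eq:dg}, we may also assume that $U\ge u^\nu$ on $\partial B_{2r}(x_0)$. Lemma~\ref{lem:comp} gives $0\le u^\nu\le U$ in $\Omega\cap B_{2r}(x_0)$. Hence, $u^\nu\le c(r)|\cdot-y|$ in $\Omega$.

Thus, in both cases, $0\le u^\nu\le c(r)\rho$ in $B_\rho(x)$, where $\rho:=\min\{r,\dist(x,\partial\Omega)\}$. Caccioppoli's inequality gives $\fint_{B_{\rho/2}(x)}|\nabla u^\nu|^2\le c(r)$, and Lemma~\ref{lem:large}~(ii) applies.
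\end{proof}

\subsection{Re-entrant corners}

\begin{lemma}[No mixing near a re-entrant corner]\label{lem:corner}
Let $d=2$. Assume that $\Omega\cap B_{2r_0}(0)=S\cap B_{2r_0}(0)$, where $S=\{0<\vartheta<\omega_0\}$ in polar coordinates and $\pi<\omega_0<2\pi$. Then there is $r_1>0$ such that $|\nabla u^\nu|\ge t_2$ a.e.\ in $S\cap B_{r_1}(0)$.
\end{lemma}

\begin{proof}
Set $S_r:=S\cap B_r(0)$, $a:=\pi/\omega_0\in(\frac12,1)$, and $H:=r^a\sin(a\vartheta)$.

\textit{Step 1: A lower barrier.} Fix $k>1$ with $ka^2<1$, and set $n:=\sin^k(a\vartheta)$ and $N:=rn$. Then
\[
n+n''=\sin^{k-2}(a\vartheta)\big[(1-ka^2)\sin^2(a\vartheta)+k(k-1)a^2\cos^2(a\vartheta)\big].
\]
Hence, in $S$, we have $D^2N=r^{-1}(n+n'')\,e_\vartheta\otimes e_\vartheta\ge0$ and, for some $c_0>0$,
\[
N\Delta N=n(n+n'')\ge c_0(n^2+n'^2)=c_0|\nabla N|^2>0 .
\]
Choose $b\in(1/k,1)$ with $(1-b)(1+\mu_2/\mu_1)\le c_0$. For $\varepsilon>0$, set $V:=\varepsilon N^b\in W^{1,2}(S_{r_0})$.

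Let $P$ and $Q$ be the values of the quadratic form $N|\nabla N|^{-2}D^2N$ on unit vectors parallel and orthogonal to $\nabla N$. Then $P,Q\ge0$ and $P+Q\ge c_0$. Almost everywhere in $S$,
\[
\Div D\phi(\nabla V)=\varepsilon bN^{b-2}|\nabla N|^2\Big[\psi''(|\nabla V|)\big(P-(1-b)\big)+\frac{\psi'(|\nabla V|)}{|\nabla V|}\,Q\Big].
\]
Recall that $0\le\psi''\le\mu_2$ and $\psi'(t)\ge\mu_1t$. The bracket is clearly non-negative if $P\ge1-b$. Otherwise, $\mu_1Q\ge\mu_2(1-b)$, and it is again non-negative. Thus, $V$ is a subsolution for the load $0$.

In a disc $B_\rho(x_0)\subset\Omega$, comparison with the radial solution for the load $\lambda/4$ gives
\[
u^\nu\ge\frac{\lambda}{16\mu_2}\big(\rho^2-|\cdot-x_0|^2\big).
\]
Hence, $u^\nu\ge c\dist(\cdot,\partial S)$ on the arc $S\cap\partial B_{r_0}(0)$. Since $kb\ge1$, we have $V\le u^\nu$ on $\partial S_{r_0}$ for small $\varepsilon$. Lemma~\ref{lem:comp} yields $V\le u^\nu$ in $S_{r_0}$, and therefore
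\begin{equation}\label{eq:lower}
\|u^\nu\|_{L^2(S_r)}\ge c\,r^{1+b}\qquad\text{for }r\le r_0 .
\end{equation}

\textit{Step 2: The leading singularity.} Set
\[
E(r):=\min_{A\in\R}\|\nabla(u^\nu-AH)\|_{L^2(S_r)},
\]
and let $A(r)$ be the minimizing coefficient. Since $\mathcal{B}$ is bounded, the harmonic replacement $w$ of $u^\nu$ in $S_R$ satisfies $\|\nabla(u^\nu-w)\|_{L^2(S_R)}\le cR$. We expand $w$ in the functions $r^{ja}\sin(ja\vartheta)$, $j\ge1$, whose gradients are orthogonal on every $S_r$. This gives
\[
E(r)\le(r/R)^{2a}E(R)+cR\qquad\text{for }r\le R\le r_0 .
\]
Since $2a>1$, iteration with a small fixed ratio $r/R$ yields $E(r)\le cr$. By Poincar\'e's inequality, $\|u^\nu-A(r)H\|_{L^2(S_r)}\le cr^2$. Together with \eqref{eq:lower}, this shows that
\begin{equation}\label{eq:blow}
|A(r)|\,r^{a-1}\ge c\,r^{b-1}\qquad\text{for small }r .
\end{equation}

\textit{Step 3: The pointwise bound.} Let $x\in S$ be a Lebesgue point of $\nabla u^\nu$, and set $r:=2|x|$ and $q:=A(r)\nabla H(x)$. By \eqref{eq:blow}, $|q|\to\infty$ uniformly as $r\to0$. For small $\delta>0$, the disc $B_{\delta r}(x)$ meets at most one side of $S$. If it meets one, we extend $u^\nu$ and $H$ by odd reflection. The extension of $u^\nu$ solves the equation with load $\pm\nu$, and that of $H$ is harmonic. In either case, Step~2 gives
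\[
\fint_{B_{\delta r}(x)}|\nabla u^\nu-q|^2\le c\delta^{-2}+c\delta^2|q|^2 .
\]
We first fix $\delta$ and then take $r$ small, so that Lemma~\ref{lem:large}~(i) applies. It yields $|\nabla u^\nu(x)|\ge|q|/2\ge t_2$.
\end{proof}

\subsection{Smoothing on convex polytopes}

\begin{lemma}\label{lem:smooth}
Let $\Omega$ be a convex polytope and $\delta>0$. The solution $v\in W^{1,2}_0(\Omega)$ of $v-\delta^2\Delta v=u$ satisfies
\[
\|D^2v\|\le c/\delta,\qquad G(v)+\frac{\delta^2}{\mu_2}\big\|\nabla[D\phi(\nabla v)]\big\|^2\le c\,\delta^2 .
\]
In particular, $z\in W^{1,2}(\Omega;\R^d)$.
\end{lemma}

\begin{proof}
Testing with $-\Delta v$ gives $\delta\|\Delta v\|\le\|\nabla u\|$. On convex domains, $\|D^2v\|\le c\|\Delta v\|$, cf.\ \cite[Chapter~3]{Gri85}. This proves the first estimate.

Let $\Omega'$ be smooth and convex, let $w\in C_c^\infty(\Omega')$, and let $v'\in W^{1,2}_0(\Omega')$ solve $v'-\delta^2\Delta v'=w$. Then $v'$ is smooth up to the boundary, where $v'=\Delta v'=0$. Set $y:=D\phi(\nabla v')$. Convexity and integration by parts give
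\begin{align*}
\int_{\Omega'}\phi(\nabla w)-\phi(\nabla v')\dx&\ge\delta^2\int_{\Omega'}\Div y\;\Delta v'\dx\\
&=\delta^2\int_{\Omega'}\nabla y:D^2v'\dx+\delta^2\int_{\partial\Omega'}\mathcal{H}\,y\cdot\nabla v'\,\mathrm{d}S ,
\end{align*}
where $\mathcal{H}\ge0$ is the sum of the principal curvatures. For the last identity, we used that $y$ and $\nabla v'$ are normal to $\partial\Omega'$. The boundary term is non-negative. Moreover, $\nabla y:D^2v'\ge|\nabla y|^2/\mu_2$, since $0\le D^2\phi\le\mu_2$.

Now let $\Omega'$ decrease to $\Omega$, and let $w\in C_c^\infty(\Omega)$ tend to $u$ in $W^{1,2}$. The functions $v'$ converge to $v$ in $W^{1,2}(\R^d)$, weakly by boundedness and strongly by the energy identity. By lower semi-continuity,
\[
G(v)+\frac{\delta^2}{\mu_2}\big\|\nabla[D\phi(\nabla v)]\big\|^2\le\lambda\int_\Omega u-v\dx=\lambda\int_\Omega u\,\chi\dx ,
\]
where $\chi-\delta^2\Delta\chi=0$ in $\Omega$ and $\chi=1$ on $\partial\Omega$.

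Let $d_j$ be the distances to the hyperplanes containing the facets of $\Omega$. The maximum principle gives $\chi\le\sum_je^{-d_j/\delta}$, and Theorem~\ref{thm:convex}~(i) gives $0\le u\le cd_j$ for every $j$. Hence, $\int_\Omega u\chi\dx\le c\delta^2$.

Finally, as $\delta\to0$, the fields $D\phi(\nabla v)$ are bounded in $W^{1,2}$ and converge to $z$ in $L^2$ by \eqref{eq:stress}.
\end{proof}

\end{document}
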